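# C\*-algebras with faithful factor representations need not be primitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Tomforde characterized the primitive graph C\*-algebras. They deduced that a prime graph C\*-algebra with a faithful countably generated representation is primitive, and asked whether this holds for all C\*-algebras. We show that it fails even for nuclear weakly dense subalgebras of the hyperfinite II₁ factor. In fact, a factor with separable predual is of type I if and only if all its weakly dense C\*-subalgebras are primitive. We also extend the Abrams–Tomforde characterization to all effective amenable Hausdorff étale groupoids. No axioms beyond ZFC are used.

## 1. Introduction

Representations are nonzero and nondegenerate. Consider four properties of a C\*-algebra:

- **(P1)** It is primitive, that is, it has a faithful irreducible representation.
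- **(P2)** It has a faithful factor representation.
- **(P3)** It is prime and has a faithful cyclic representation.
- **(P4)** It is prime.

Each implies the next. For (P2)⇒(P3), note that in a faithful factor representation every nonzero ideal is weakly dense and every subrepresentation is faithful.

### Previous results

Dixmier [D] proved that the four properties are equivalent for separable algebras. Weaver [W] constructed a prime algebra with no faithful cyclic representation, so (P4) does not imply (P3). Further prime nonprimitive algebras were given by Crabb [Cr] and Katsura [K].

Abrams and Tomforde [AT, Theorem 3.8] proved that a graph algebra $C^*(E)$ is primitive if and only if $E$ satisfies Condition (L), is downward directed, and has the Countable Separation Property. Consequently (P1)–(P3) are equivalent for graph algebras [AT, Corollary 3.9]. For topological graphs, Katsura [K, §13] gave one sufficient and one necessary condition for primitivity. In the purely algebraic setting, Steinberg [S, Theorem 4.10] showed that the algebra of an effective Hausdorff ample groupoid over a field is primitive exactly when there is a dense orbit.

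Katsura [K, Problem 13.6] asked whether (P3) always implies (P1). Abrams and Tomforde [AT, Remark 3.10] asked the same question with "countably generated" in place of "cyclic". To my knowledge both questions have remained open, as has the question whether (P2) implies (P1).

### New results

**Theorem A.** *Let $M\neq0$ be a von Neumann algebra with separable predual, and let $B\subseteq M$ be a separable weakly dense C\*-subalgebra containing $1$. There is a C\*-algebra $A$ with $B\subseteq A\subseteq M$ such that:*

1. *Every faithful factor representation of $A$ is the restriction of a normal representation of $M$.*
2. *If $B$ is nuclear, so is $A$.*
3. *If $B$ is the CAR algebra $M_{2^\infty}$, then every C\*-algebra between $B$ and $A$ is prime, and every normal representation of $M$ is faithful on $A$.*

**Theorem B.**

1. *A factor with separable predual is of type I if and only if all its weakly dense C\*-subalgebras are primitive. The hyperfinite II₁ factor has a weakly dense, unital, nuclear C\*-subalgebra that is not primitive.*
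2. *There is a unital nuclear prime C\*-algebra that has a faithful state and a faithful cyclic representation on a separable Hilbert space, but no faithful factor representation. It can be taken to be $C(Y)\rtimes\Gamma$ for a free action of $\Gamma=\bigoplus_{\mathbb N}\mathbb Z/2$ on a compact Hausdorff space $Y$.*
3. *For each $n\in\{1,2,\dots,\aleph_0\}$ there is a unital nuclear C\*-algebra on a separable Hilbert space with exactly $n$ faithful irreducible representations up to unitary equivalence.*

Thus **no two of (P1)–(P4) are equivalent, and the questions of Katsura and of Abrams–Tomforde have negative answers.**

We also find the condition that replaces the Countable Separation Property beyond graphs. Let $G$ be a locally compact Hausdorff étale groupoid with unit space $X$. No countability is assumed. The groupoid is *effective* if the interior of its isotropy is $X$.

An open bisection $U$ induces a homeomorphism $t_U:s(U)\to r(U)$. For a finite Radon measure $\nu$ on $X$, let $U_*\nu$ be the image of $\nu|_{s(U)}$ under $t_U$. Call a Radon probability measure $\mu$ on $X$

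- *separating* if $\mu(W)>0$ for every nonempty open invariant set $W$;
- *ergodic* if, for all nonzero finite positive measures $\nu,\nu'\ll\mu$, there is an open bisection $U$ such that $U_*\nu$ and $\nu'$ are not mutually singular.

Quasi-invariance is not required. A point mass is always ergodic, and it is separating exactly when the point has a dense orbit.

**Theorem C.** *Let $G$ be effective with $C^*(G)=C_r^*(G)$, for example effective and amenable.*

1. *$C^*(G)$ has a faithful cyclic representation if and only if it has a faithful countably generated one, if and only if $X$ carries a separating measure.*
2. *$C^*(G)$ is primitive if and only if it has a faithful factor representation, if and only if $X$ carries an ergodic separating measure.*

For graph groupoids this gives the Abrams–Tomforde theorem (§7). Theorem B(2) shows that, in contrast with graphs, primeness cannot replace ergodicity.

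### Method and credits

We adjoin to $B$ operators $\exp(-\sum_{i>k}a_i/i)$, where $(a_i)$ runs through sufficiently rapidly central sequences of positive contractions that tend rapidly to zero in $M$. The main step (Proposition 3) is that, as $k\to\infty$, these operators form a norm-central sequence for the whole enlarged algebra. The square-summability of $1/i$ gives this centrality. The divergence of $\sum 1/i$ then makes every non-normal factor representation unfaithful.

The convexity argument in Lemma 5 is the one used for quasicentral approximate units [AP, Ar]. Tanaka's counterexample to Naimark's problem [T] also adjoins continuum many operators to a separable algebra and controls their images by strong limits. His algebra is simple, hence primitive, and the mechanism is different. Simple algebras with exactly $n$ irreducible representations were constructed under Jensen's diamond in [FH]. Obtaining irreducible representations from ergodic measures is classical, and in the present context the idea appears in an example in [K, §13].

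## 2. A commutator estimate

For positive $h,g$ and arbitrary $y$ in a unital C\*-algebra,

$$\|[e^{-h},y]\|\le\|[h,y]\|,\quad \|e^{-h}-e^{-g}\|\le\|h-g\|,\quad \|e^{-h-g}-e^{-h}e^{-g}\|\le\|[h,g]\|. \tag{1}$$

To see this, differentiate $e^{-th}ye^{-(1-t)h}$, $e^{-th}e^{-(1-t)g}$ and $e^{-(1-t)(h+g)}e^{-th}e^{-tg}$ on $[0,1]$. The last derivative is $e^{-(1-t)(h+g)}[g,e^{-th}]e^{-tg}$.

Let $\theta(t)=e^{1-1/t}$, with $\theta(0)=0$. This is a homeomorphism of $[0,1]$, and $\theta((1+h)^{-1})=e^{-h}$. Approximating $\theta$ by polynomials gives a nondecreasing function $\eta$, with $\eta(t)\to0$ as $t\to0$, such that

$$\|[e^{-h},y]\|\le\eta\big(\|[(1+h)^{-1},y]\|\big)\qquad(h\ge0,\ \|y\|\le1). \tag{2}$$

The function $\eta$ does not depend on $\|h\|$.

**Lemma 1.** *Let $(x_i)_{i\in F}$ be finitely many self-adjoint elements, and let $(c_j)_{j\in L}$ be finitely many positive contractions. Put $y_j=c_j^2$, $x=\sum x_i$ and $g=\sum y_j$. Let $L_i\subseteq L$, for $i\in F$, be pairwise disjoint sets, and put*

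$$\delta^2=\sum_i\|x_i\|^2,\qquad \varepsilon=\sum_i\sum_{j\notin L_i}\|[x_i,y_j]\|,\qquad \kappa=\sum_{j\ne j'}\|[c_j,c_{j'}]\|.$$

*Then $\|[x,(1+g)^{-1}]\|\le2\delta(1+2\kappa)^{1/2}+\varepsilon$.*

*Proof.* Put $R=(1+g)^{-1}$ and $Y_i=\sum_{j\in L_i}y_j$. The self-adjoint element $g^2-\sum_iY_i^2$ is the sum of $y_jy_{j'}$ over the ordered pairs $(j,j')$ not lying in a common $L_i$. We have

$$y_jy_{j'}=c_jy_{j'}c_j+c_j[c_j,y_{j'}].$$

The first term is positive, and the second has norm at most $2\|[c_j,c_{j'}]\|$. Hence $\sum_iY_i^2\le g^2+2\kappa$, and so $\sum_iRY_i^2R\le1+2\kappa$. By the Cauchy–Schwarz inequality for a row times a column,

$$\Big\|\sum_iRY_ix_i\Big\|\le\Big\|\sum_iRY_i^2R\Big\|^{1/2}\Big\|\sum_ix_i^2\Big\|^{1/2}\le(1+2\kappa)^{1/2}\delta .$$

Finally, $[x,R]=R[g,x]R$ is within $\varepsilon$ of $\big(\sum_iRY_ix_i\big)R-R\big(\sum_iRY_ix_i\big)^*$. ∎

## 3. The algebra $A$

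Let $B\subseteq M$ be as in Theorem A. Fix a faithful normal state $\omega$ on $M$. Fix positive contractions $b_1,b_2,\dots$ in $B$ such that every tail of this sequence is norm dense in the positive unit ball of $B$. Any such sequence will do until §5.

For a sequence of integers $\alpha=(0=\alpha_0<\alpha_1<\cdots)$ and $i\ge1$, put

$$\gamma_i(\alpha)=\sum_{m\le\alpha_{i-1}}\|[b_{\alpha_i},b_m]\|.$$

Call $\alpha$ *admissible* if

$$\sum_i\gamma_i(\alpha)<\infty\qquad\text{and}\qquad\sum_i\omega(b_{\alpha_i})<\infty .$$

For admissible $\alpha$ and $0\le k\le l$, define

$$x_i^\alpha=\frac{b_{\alpha_i}^2}{i},\qquad h_{k,l}^\alpha=\sum_{k<i\le l}x_i^\alpha .$$

The elements $(1+h_{k,l}^\alpha)^{-1}$ decrease with $l$. We may therefore define, as strong limits in $M$,

$$R_k^\alpha=\lim_l(1+h_{k,l}^\alpha)^{-1},\qquad T_k^\alpha=\theta(R_k^\alpha)=\lim_l e^{-h_{k,l}^\alpha}.$$

The $R_k^\alpha$ increase with $k$. Since $1-(1+h)^{-1}\le h$ for $h\geq0$, we have $\omega(1-R_k^\alpha)\le\sum_{i>k}\omega(b_{\alpha_i})\to0$. Thus

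$$R_k^\alpha\uparrow1\quad\text{and}\quad T_k^\alpha\to1\quad\text{strongly as }k\to\infty. \tag{3}$$

Define

$$A=C^*\big(B,\ T_k^\alpha:\alpha\text{ admissible},\ k\ge0\big)\subseteq M.$$

For contractions $b,c$ we have $\|[b^2,c^2]\|\le4\|[b,c]\|$. Hence $\|[h_{k,l}^\alpha,h_{l,m}^\alpha]\|\le4\sum_{i>l}\gamma_i(\alpha)$. Applying (1) and letting $m\to\infty$ gives

$$\|T_k^\alpha-e^{-h_{k,l}^\alpha}T_l^\alpha\|\le4\sum_{i>l}\gamma_i(\alpha)\longrightarrow0\qquad(l\to\infty). \tag{4}$$

**Lemma 2.** *For any admissible $\alpha$ and $\beta$, we have $\sup_{k,l\ge N}\|[T_k^\alpha,T_l^\beta]\|\to0$ as $N\to\infty$.*

*Proof.* The integer intervals $I_i=(\alpha_{i-1},\alpha_i]$ partition the positive integers, as do the intervals $J_j=(\beta_{j-1},\beta_j]$. Put

$$\varepsilon_N=\sum_{i>N}\gamma_i(\alpha)+\sum_{j>N}\gamma_j(\beta),\qquad d_N=2N^{-1/2}(1+4\varepsilon_N)^{1/2}+4\varepsilon_N .$$

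Both tend to zero. If $I_i\cap J_j=\emptyset$, then $\beta_j\le\alpha_{i-1}$ or $\alpha_i\le\beta_{j-1}$. Therefore

$$\sum_{i,j>N,\ I_i\cap J_j=\emptyset}\|[x_i^\alpha,x_j^\beta]\|\le4\varepsilon_N. \tag{5}$$

Let $F,L$ be finite sets of integers greater than $N$, and put $h=\sum_{i\in F}x_i^\alpha$ and $g=\sum_{j\in L}x_j^\beta$. Let $F_0$ consist of those $i\in F$ for which $I_i$ is contained in some $J_j$ with $j\ge1$. List $F\setminus F_0$ in increasing order and assign its members alternately to $F_1$ and $F_2$. Write $h=h_0+h_1+h_2$ accordingly.

Fix $q\in\{1,2\}$. Each $J_j$ meets at most one $I_i$ with $i\in F_q$. Indeed, between two members of $F_q$ lies some $i'\in F_{3-q}$. If $J_j$ met both of their intervals it would contain $I_{i'}$, contrary to $i'\notin F_0$.

Thus the sets $L_i=\{j\in L:J_j\cap I_i\ne\emptyset\}$, for $i\in F_q$, are disjoint. Apply Lemma 1 with $c_j=b_{\beta_j}/\sqrt j$. Here $\delta^2\le\sum_{i>N}i^{-2}\le1/N$, $\kappa\le2\varepsilon_N$, and $\varepsilon\le4\varepsilon_N$ by (5). We get $\|[h_q,(1+g)^{-1}]\|\le d_N$. By (1) the same bound holds with $e^{-h_q}$ in place of $h_q$. Then (2) gives

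$$\|[e^{-h_q},e^{-g}]\|\le\eta(d_N). \tag{6}$$

For $q=0$ we reverse the roles of the two families. The sets $\{i\in F_0:I_i\subseteq J_j\}$, for $j\in L$, are disjoint. If $i\in F_0$ is not in the $j$-th set, then $I_i\cap J_j=\emptyset$. So Lemma 1 gives $\|[g,(1+h_0)^{-1}]\|\le d_N$, and (1) and (2) show that (6) also holds for $q=0$.

By (1),

$$\|e^{-h}-e^{-h_0}e^{-h_1}e^{-h_2}\|\le\|[h_0,h_1+h_2]\|+\|[h_1,h_2]\|\le4\varepsilon_N .$$

Hence $\|[e^{-h},e^{-g}]\|\le3\eta(d_N)+8\varepsilon_N$. This bound is independent of $F$ and $L$, so it passes to the strong limits $T_k^\alpha$ and $T_l^\beta$ for $k,l\ge N$. ∎

**Proposition 3.** *For every admissible $\alpha$ and every $a\in A$, we have $\|[T_k^\alpha,a]\|\to0$ as $k\to\infty$.*

*Proof.* The elements $a$ with this property form a C\*-algebra. For $k\ge m$, (1) gives $\|[T_k^\alpha,b_m]\|\le2\sum_{i>k}\gamma_i(\alpha)$. So this C\*-algebra contains $B$.

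Now let $a=T_j^\beta$ and $\varepsilon>0$. By (4) and Lemma 2 there is $l\ge j$ with

$$\|a-e^{-h_{j,l}^\beta}T_l^\beta\|<\varepsilon\qquad\text{and}\qquad\|[T_k^\alpha,T_l^\beta]\|<\varepsilon\quad\text{for all }k\ge l.$$

Since $e^{-h_{j,l}^\beta}\in B$, it follows that $\limsup_k\|[T_k^\alpha,a]\|\le3\varepsilon$. ∎

## 4. Representations of $A$

**Lemma 4.** *Let $\alpha$ be admissible. Let $A_1$ be a C\*-algebra with $B\subseteq A_1\subseteq A$ that contains $T_k^\alpha$ for all $k$, and let $\pi$ be a representation of $A_1$. Then $\pi(T_k^\alpha)$ converges strongly to a central element $w_\alpha$ of $\pi(A_1)''$, and*

$$\pi(T_k^\alpha)=w_\alpha\cdot\lim_l\pi(e^{-h_{k,l}^\alpha})\qquad\text{(strong limit).} \tag{7}$$

*If $\pi$ is a faithful factor representation, then $w_\alpha=1$ and $\pi(R_k^\alpha)\uparrow1$.*

*Proof.* The elements $R_k^\alpha=\theta^{-1}(T_k^\alpha)$ lie in $A_1$, and $\pi(R_k^\alpha)$ increases strongly to a positive contraction $Q$. Thus $\pi(T_k^\alpha)\to w_\alpha:=\theta(Q)$ strongly. By Proposition 3, $w_\alpha$ is central. The limit in (7) exists because $\pi((1+h_{k,l}^\alpha)^{-1})$ decreases with $l$. Equation (7) now follows from (4).

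If $\pi$ is a factor representation, then $Q=\theta^{-1}(w_\alpha)$ is a scalar $\lambda\le1$. If $\pi$ is also faithful, it is isometric, so

$$\lambda\ge\|\pi(R_k^\alpha)\|=\|R_k^\alpha\|\ge\omega(R_k^\alpha)\to1 .$$

Hence $\lambda=1$. ∎

We extend states and representations normally to biduals without changing notation. Call a C\*-subalgebra $D_0\subseteq B$ *well listed* if $D_0\cap\{b_m:m>n\}$ is dense in the positive unit ball of $D_0$ for every $n$. The algebra $B$ itself is well listed.

**Lemma 5.** *Let $D_0\subseteq B$ be well listed. Let $A_1$ be a C\*-algebra with $B\subseteq A_1\subseteq A$ that contains every $T_k^\alpha$ for which all $b_{\alpha_i}$ lie in $D_0$. Let $z\in D_0^{**}\subseteq B^{**}$ be a projection that is central in $B^{**}$ and satisfies $\omega(z)=0$. Then $\pi(z)=0$ for every faithful factor representation $\pi$ of $A_1$.*

*Proof.* Suppose $\xi$ is a unit vector in the range of $\pi(z)$. Its vector state $\varphi$ on $B$ satisfies $\varphi(z)=1$. By Kaplansky's density theorem, a net of positive contractions $e\in D_0$ converges weak\* to $z$. For each $n$, the tuples

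$$\big([e,b_1],\dots,[e,b_n],\ \omega(e),\ 1-\varphi(e)\big)$$

then converge weakly to $0$ in $B^n\oplus\mathbb C^2$. By Hahn–Banach, there are convex combinations of the $e$'s for which the tuple is arbitrarily small in norm.

Since $D_0$ is well listed, we can thus choose $\alpha_1<\alpha_2<\cdots$ recursively with

$$b_{\alpha_i}\in D_0,\qquad \gamma_i(\alpha)<2^{-i},\qquad \omega(b_{\alpha_i})<2^{-i},\qquad \varphi(1-b_{\alpha_i})<2^{-i}.$$

Then $\alpha$ is admissible and all $T_k^\alpha$ lie in $A_1$.

We have $\|\pi(b_{\alpha_i})\xi-\xi\|^2\le\varphi(1-b_{\alpha_i})\to0$, so $\pi(b_{\alpha_i}^2)\xi\to\xi$. Since $\sum_{k<i\le2k}1/i\to\log2$, it follows that $\pi(h_{k,2k}^\alpha)\xi\to(\log2)\xi$. The resolvent identity gives

$$\pi\big((1+h_{k,2k}^\alpha)^{-1}\big)\xi\to(1+\log2)^{-1}\xi .$$

But $R_k^\alpha\le(1+h_{k,2k}^\alpha)^{-1}$. Hence $\lim_k\langle\pi(R_k^\alpha)\xi,\xi\rangle\le(1+\log2)^{-1}<1$, contradicting Lemma 4. ∎

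**Proof of Theorem A(1).** The inclusion $B\subseteq M$ extends to a normal surjection $B^{**}\to M$. Its kernel is $zB^{**}$ for a central projection $z$, and $\omega(z)=0$.

Let $\pi$ be a faithful factor representation of $A$. Lemma 5, with $D_0=B$ and $A_1=A$, gives $\pi(z)=0$. So $\pi|_B$ extends to a normal representation $\tilde\pi$ of $M$. By normality and Lemma 4,

$$\tilde\pi(T_k^\alpha)=\lim_l\pi(e^{-h_{k,l}^\alpha})=\pi(T_k^\alpha).$$

Thus $\tilde\pi|_A=\pi$. ∎

**Proof of Theorem A(2).** Applying (7) to the universal representation of $A$ shows that

$$A^{**}\text{ is generated, as a von Neumann algebra, by }B\text{ and the centre }Z\text{ of }A^{**}. \tag{8}$$

If $B$ is nuclear, so is $B\otimes Z$. By (8), $A^{**}$ is generated by a representation of this nuclear algebra, and is therefore injective. A C\*-algebra is nuclear if and only if its bidual is injective [CE]. Hence $A$ is nuclear. ∎

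## 5. Primeness

Let $B=\overline{\bigcup_rB_r}$ be the CAR algebra, with $B_r=M_2^{\otimes r}$, and let $D_0=C(\{0,1\}^{\mathbb N})$ be its diagonal.

For each $r\ge1$, choose a finite $2^{-r-1}$-net in the positive unit ball of $B_r$ that includes a $2^{-r-1}$-net in the positive unit ball of $B_r\cap D_0$. Let $(b_m)$ list these nets in order, and let $n_r$ be the last index of the $r$-th net. Then $B$ and $D_0$ are well listed, and $b_m\in B_r$ for $m\le n_r$. We construct $A$ using this sequence.

For $x\in M$ and any contraction $u\in B_r$,

$$\|[x,u]\|\le8\max_{m\le n_r}\|[x,b_m]\|. \tag{9}$$

Indeed, let $d$ be the supremum of $\|[x,v]\|$ over positive contractions $v\in B_r$. Each such $v$ differs from some $b_m$, with $m\le n_r$, by a difference of two positive elements of $B_r$ of norm at most $1/4$. So $d\le\max_{m\le n_r}\|[x,b_m]\|+d/2$. Since $\|[x,u]\|\le4d$, (9) follows.

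**Proposition 6.** *For every nonzero central projection $c\in M$ and all $a,a'\in A$,*

$$\sup\{\|c\,aua'\|:u\in B\text{ unitary}\}=\|a\|\,\|a'\|.$$

*Proof.* Choose a normal state $\psi$ on $M$ with $\psi(c)=1$. Identify $M$ with $B_r\otimes(B_r'\cap M)$, and let $(\sigma_r,K_r,\xi_r)$ be the GNS triple of $\psi|_{B_r'\cap M}$. Put $\rho_r=\mathrm{id}\otimes\sigma_r$, and define an isometry

$$V_r:\mathbb C^{2^r}\to\mathbb C^{2^r}\otimes K_r,\qquad V_r\zeta=\zeta\otimes\xi_r .$$

Then $\rho_r(c)V_r=V_r$, and $\rho_r(u)V_r=V_ru$ for $u\in B_r$.

Let $\mathcal A$ be the set of $a\in A$ for which there is a bounded sequence $a_r\in B_r$ with

$$a_r\to a\ \text{strongly}\qquad\text{and}\qquad\|\rho_r(a)V_r-V_ra_r\|\to0 .$$

This is an algebra containing $\bigcup_rB_r$. We show that it contains every $T_k^\alpha$, and hence is dense in $A$.

Let $l=l(r)$ be the largest index with $\alpha_l\le n_r$. Then $l\to\infty$ as $r\to\infty$. For large $r$ put $v_r=e^{-h_{k,l}^\alpha}\in B_r$, so that $v_r\to T_k^\alpha$ strongly. By (4), (1) and $\|x_{l+1}^\alpha\|\le1/(l+1)$,

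$$\|T_k^\alpha-v_rT_{l+1}^\alpha\|\to0 .$$

For $i>l+1$ we have $\alpha_{i-1}>n_r$. By (9) and (1), every unitary $u\in B_r$ therefore satisfies

$$\|[T_{l+1}^\alpha,u]\|\le16\sum_{i>l+1}\gamma_i(\alpha).$$

Averaging $uT_{l+1}^\alpha u^*$ over the unitary group of $B_r$ gives a positive contraction $S_r\in B_r'\cap M$ with $\|S_r-T_{l+1}^\alpha\|\to0$. By (3), $\psi(S_r)\to1$. Thus

$$\|\rho_r(S_r)V_r-V_r\|^2\le\psi(1-S_r)\to0 .$$

It follows that $\|\rho_r(T_k^\alpha)V_r-V_rv_r\|\to0$, so $T_k^\alpha\in\mathcal A$.

Now let $a,a'\in\mathcal A$. Since $B_r$ is a full matrix algebra, it contains a unitary $u_r$ with $\|a_ru_ra_r'\|=\|a_r\|\|a_r'\|$. Then

$$\|c\,au_ra'\|\ge\|\rho_r(c\,au_ra')V_r\|=\|a_r\|\|a_r'\|+o(1).$$

The norm is lower semicontinuous in the strong topology, so the lower limit of the right side is at least $\|a\|\|a'\|$. The reverse inequality is trivial, and the identity extends to $A$ by density. ∎

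**Proof of Theorem A(3).** Taking $c=1$ shows that $aBa'\ne0$ for all nonzero $a,a'\in A$. So every C\*-algebra between $B$ and $A$ is prime.

Taking $a'=1$ gives $\|ca\|=\|a\|$. The kernel of a normal representation of $M$ is $(1-c)M$ for a nonzero central projection $c$, so it meets $A$ only in $0$. ∎

## 6. The groupoid criterion

Let $G$ be as in Theorem C. The algebra $C_c(G)$ is spanned by the spaces $C_c(U)$, with $U$ an open bisection, and its enveloping C\*-algebra is $C^*(G)$. The following fact is known (see [E]). We recall its proof to make clear that no countability is needed.

**Lemma 7.** *A \*-homomorphism $\pi$ on $C_r^*(G)$ that is injective on $C_0(X)$ is injective.*

*Proof.* Let $\Phi:C_r^*(G)\to C_0(X)$ be the faithful conditional expectation. For $f\in C_c(G)$, write $f=\Phi(f)+\sum f_i$, with each $f_i$ supported in an open bisection disjoint from $X$.

By effectiveness, every nonempty open subset of $X$ contains a nonempty open set $V$ with $gf_ig=0$ for all $g\in C_c(V)$ and all $i$. (Shrink the set once for each $i$.) Start from $\{|\Phi(f)|>\|\Phi(f)\|-\varepsilon\}$ and take $g\geq 0$ of norm one. Then $\|\pi(f)\|\ge\|g\Phi(f)g\|\ge\|\Phi(f)\|-\varepsilon$.

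So $\|\Phi(a)\|\le\|\pi(a)\|$ for all $a\in C_r^*(G)$. Faithfulness of $\Phi$ finishes the proof. ∎

In a representation $\pi$ of $C^*(G)$, each vector $\zeta$ defines a finite Radon measure $\mu_\zeta$ on $X$ by $\int g\,d\mu_\zeta=\langle\pi(g)\zeta,\zeta\rangle$. For $f\in C_c(U)$ put $f^r=f\circ(r|_U)^{-1}$, extended by zero to $X$. Computing $f^*gf$ for $g\in C_0(X)$ gives

$$\mu_{\pi(f)\zeta}=|f^r|^2\,U_*\mu_\zeta. \tag{10}$$

### Proof of Theorem C

**From representations to measures.** Let $\pi$ be faithful, and let $W\ne\emptyset$ be open and invariant. The projection $\pi(1_W)$ is nonzero. By (10) its range is invariant, so it commutes with $\pi(C^*(G))$. If unit vectors $\xi_1,\xi_2,\dots$ generate $\pi$, then $\pi(1_W)$ cannot annihilate them all. Hence $\sum_n2^{-n}\mu_{\xi_n}$ is separating.

Suppose now that $\pi$ is a faithful factor representation on $H$. Passing to a subrepresentation, we may assume that it has a cyclic unit vector $\xi$. Then $\mu=\mu_\xi$ is separating, and we claim that it is ergodic.

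Let $\nu,\nu'\ll\mu$ be nonzero. Since $\overline{\pi(C_0(X))\xi}\cong L^2(\mu)$, there are vectors $\zeta,\zeta'$ with $\mu_\zeta=\nu$ and $\mu_{\zeta'}=\nu'$. The set

$$H_0=\{\chi\in H:\mu_\chi\perp\nu'\}$$

is a closed subspace. It is invariant under every $y\in\pi(C^*(G))'$, because $\mu_{y\chi}\le\|y\|^2\mu_\chi$.

Suppose $U_*\nu\perp\nu'$ for all $U$. By (10), $H_0$ then contains the closed span of $\pi(C^*(G))'\pi(C^*(G))\zeta$. This span is the range of a nonzero central projection, so it equals $H$. That contradicts $\zeta'\notin H_0$. Hence $\mu$ is ergodic.

**From measures to representations.** Let $\mathcal H$ be the Hilbert space of half-densities on $X$. This is the inductive limit of the spaces $L^2(\nu)$ over all finite Radon measures $\nu$. Its vectors are written $g\sqrt\nu$, with the identification

$$g\sqrt\nu=g\,(d\nu/d\nu')^{1/2}\sqrt{\nu'}\qquad(\nu\ll\nu').$$

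Every vector has this form, since countably many measures have a common dominating measure. Bounded Borel functions act on $\mathcal H$ by multiplication.

For an open bisection $U$, define a partial isometry by

$$v_U(g\sqrt\nu)=(g\circ t_U^{-1})\sqrt{U_*\nu}.$$

Then $v_Uv_V=v_{UV}$ and $v_U^*=v_{U^{-1}}$. Also $v_V=1_{r(V)}v_U$ for open $V\subseteq U$. Set $\rho(f)=f^rv_U$ for $f\in C_c(U)$.

This extends linearly to $C_c(G)$. To check this, suppose $\sum_{i=1}^nf_i=0$ with $f_i\in C_c(U_i)$. For nonempty $S\subseteq\{1,\dots,n\}$, put $U_S=\bigcap_{i\in S}U_i$ and $E_S=U_S\setminus\bigcup_{i\notin S}U_i$. Then

$$\sum_if_i^rv_{U_i}=\sum_S1_{r(E_S)}\Big(\sum_{i\in S}f_i^r\Big)v_{U_S}=0 .$$

The map $\rho$ respects products and adjoints of functions supported in bisections. So it defines a representation of $C^*(G)$.

Let $\mu$ be separating, and let $\rho_\mu$ be the cyclic subrepresentation generated by $\sqrt\mu$. Its kernel meets $C_0(X)$ in $C_0(W)$ for an open invariant set $W$. Inner regularity gives $\mu(W)=0$, so $W=\emptyset$. By Lemma 7, $\rho_\mu$ is faithful. This completes the proof of part 1.

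Suppose that $\mu$ is also ergodic, and that $P\ne0,1$ is a projection commuting with $\rho_\mu$. The vectors $\zeta=P\sqrt\mu$ and $\zeta'=(1-P)\sqrt\mu$ are nonzero, and $\mu_\zeta+\mu_{\zeta'}=\mu$.

In $\mathcal H$, the relation $C_0(X)\chi\perp\chi'$ implies $\mu_\chi\perp\mu_{\chi'}$. Indeed, writing $\chi=g\sqrt\nu$ and $\chi'=g'\sqrt\nu$, it says that $g\overline{g'}=0$ almost everywhere. Apply this to $\chi=\rho(f)\zeta$ and $\chi'=\zeta'$. By (10),

$$|f^r|^2\,U_*\mu_\zeta\perp\mu_{\zeta'}\qquad\text{for all }U\text{ and all }f\in C_c(U).$$

By inner regularity, $U_*\mu_\zeta\perp\mu_{\zeta'}$ for every $U$. This contradicts ergodicity. So $\rho_\mu$ is faithful and irreducible, which completes the proof of part 2. ∎

## 7. Consequences

### Proof of Theorem B

**Part 1.** A weakly dense C\*-subalgebra of $\mathcal B(H)$ acts irreducibly, so it is primitive.

Let $M$ be a factor with separable predual that is not of type I. Choose a separable unital weakly dense $B\subseteq M$, and let $A$ be given by Theorem A. A faithful irreducible representation of $A$ would extend to a normal irreducible representation of $M$, which is impossible. For the hyperfinite II₁ factor, take $B$ to be the CAR algebra. Then $A$ is nuclear.

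**Part 2.** Use the notation of §5, and put $\Omega=\{0,1\}^{\mathbb N}$. The group $\Gamma$ acts freely on $\Omega$ by flipping finitely many coordinates. This action is implemented by a unitary representation of $\Gamma$ in $B$, which together with $D_0=C(\Omega)$ generates $B$.

Let $\mu_p$ be the Bernoulli measure of parameter $p$, and put $\mu=\int_0^1\mu_p\,dp$. Let $\varphi_0$ be the state of $B$ obtained by composing the diagonal expectation with $\mu$. Let $M$ be the weak closure of $B$ in the GNS representation of $\varphi_0$, and construct $A$ as in §5. Put

$$D=A\cap D_0'',\qquad A_1=C^*(B,D).$$

By Theorem A(3), $A_1$ is prime. It acts faithfully and cyclically on the separable GNS space, and $\omega|_{A_1}$ is a faithful state.

The algebra $D=C(Y)$ is commutative, unital and normalized by $\Gamma$. The inclusion $D_0\subseteq D$ gives an equivariant map $Y\to\Omega$, so $\Gamma$ acts freely on $Y$. Since $\Gamma$ is amenable, Lemma 7 shows that the natural surjection $C(Y)\rtimes\Gamma\to A_1$ is an isomorphism. In particular $A_1$ is nuclear.

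Suppose $\pi$ is a faithful factor representation of $A_1$. The bounded Borel function

$$f(x)=\limsup_n\frac{x_1+\dots+x_n}{n}$$

on $\Omega$ is $\Gamma$-invariant. It therefore defines an element of $D_0^{**}$ that is central in $B^{**}$. By (8) it is central in $A^{**}$, and hence in $A_1^{**}$. So $\pi(f)$ is a scalar $p$, and the central projection $z=1_{\{f=p\}}$ satisfies $\pi(z)=1$.

By the strong law of large numbers, $f=q$ holds $\mu_q$-almost everywhere for each $q$. Thus $\varphi_0(z)=\mu\{f=p\}=0$. The image of $z$ in $M$ is central and annihilates the cyclic vector, so it is zero. Hence $\omega(z)=0$.

Finally, $T_k^\alpha\in D$ whenever all $b_{\alpha_i}$ lie in $D_0$. Lemma 5 now gives $\pi(z)=0$, a contradiction.

**Part 3.** Choose $n$ pairwise inequivalent irreducible representations of the CAR algebra, on Hilbert spaces $H_j$. Their direct sum generates $M=\bigoplus_j\mathcal B(H_j)$. By Theorem A, the algebra $A$ is nuclear, and its faithful irreducible representations are exactly the restrictions of the $n$ coordinate representations of $M$, up to equivalence. These are inequivalent, because they are already inequivalent on $B$. ∎

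### The Abrams–Tomforde theorem as a case of Theorem C

The algebra $C^*(E)$ is prime exactly when $E$ satisfies Condition (L) and is downward directed [AT, Proposition 3.1]. Assume these two conditions. The usual boundary-path groupoid of $E$ then satisfies the hypotheses of Theorem C, and its C\*-algebra is $C^*(E)$.

Let $Z(\lambda)$ be the cylinder set of a finite path $\lambda$, and write $v\ge w$ if there is a path from $v$ to $w$. The sets

$$W_v=\bigcup\{Z(\lambda):v\ge r(\lambda)\}$$

are open and invariant. Every nonempty open set contains a cylinder set, so every nonempty open invariant set contains some $W_v$.

Suppose $\mu$ is separating. Cylinder sets of paths of equal length are disjoint, so only countably many $Z(\lambda)$ have positive measure. By inner regularity, for each $v$ one of these paths $\lambda$ satisfies $v\ge r(\lambda)$. Thus every vertex connects to a fixed countable set of vertices. This is the Countable Separation Property.

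Conversely, suppose every vertex connects to a countable set $S$. By downward directedness each $W_x$ is dense. By Baire's theorem $\bigcap_{x\in S}W_x$ contains a point. This point lies in every $W_v$, so its orbit is dense, and its point mass is ergodic and separating.

Theorem C therefore gives [AT, Theorem 3.8 and Corollary 3.9]. For a prime graph algebra, a separating measure can always be replaced by a point mass. For the groupoid in Theorem B(2) separating measures exist, but none of them is ergodic.
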